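# What Is Lookahead Worth in Muller and Mean-Payoff Games?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a delay game, the output player sees part of the future input before she moves. For parity conditions, Klein and Zimmermann showed that exponential lookahead is necessary and sufficient. We determine the lookahead needed for objectives that combine an arbitrary Muller condition with any number of long-run averages.

For deterministic Muller, Rabin, Streett and Emerson-Lei automata, exponential lookahead suffices and the games can be solved in exponential time. This answers a question of Klein and Zimmermann and improves the known bounds by an exponential. For mean-payoff automata with $n$ states, the worst-case lookahead needed to come within $\varepsilon$ of the value under arbitrary lookahead is $(1/\varepsilon)^{\Theta(n)}$, up to a factor independent of $\varepsilon$. Approximating this value is ExpTime-complete, while comparing it with a threshold is undecidable. For arbitrary Lipschitz combinations of lower and upper averages, constant lookahead is worth as much as any sublinear lookahead, and linear lookahead is worth as much as any lookahead, both up to $\varepsilon$. These two regimes differ.

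## 1. Introduction

A reactive system is judged by whether it behaves correctly and by how well it performs in the long run. Infinite two-player games model both criteria. Correctness is usually expressed by an $\omega$-regular condition, as in the theorem of Büchi and Landweber [2], and performance by the long-run average of a sequence of weights, as in the mean-payoff games of Ehrenfeucht and Mycielski [8]. In both models the system answers each input before the next one arrives.

### 1.1. Delay Games

A system with an input buffer may read ahead before it answers. Delay games capture this ability. Player $I$ produces an infinite input word, Player $O$ produces an infinite output word, and each output letter may depend on a finite amount of future input. If this amount may grow arbitrarily with time, the strategies of Player $O$ are exactly the continuous maps from inputs to outputs.

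Since buffers have a cost, the central problem is to find the point at which more lookahead stops being useful. For quantitative objectives there may be no such point. One then wants to know how fast the optimal payoff converges as the lookahead grows, and whether the limit can be computed.

### 1.2. Related Work

Delay games go back to Hosch and Landweber [13]. Holtmann, Kaiser and Thomas [12] showed that constant lookahead suffices for every $\omega$-regular condition. Our starting point is the work of Klein and Zimmermann [16]. For deterministic parity automata with $n$ states and $k$ colors, they proved that lookahead $2^{n^2k+1}$ suffices, that exponential lookahead can be necessary, and that solving the games is ExpTime-complete.

They asked what happens for Rabin, Streett and Muller automata. The available constructions give doubly-exponential bounds there [16, 23]. For *weak* Muller conditions, which refer to the states visited at least once, Winter and Zimmermann showed that doubly-exponential lookahead is in fact necessary [24].

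Beyond $\omega$-regularity, context-free conditions are undecidable [9]. Positive results are known for Prompt-LTL [17], parity conditions with costs [26] and WMSO+U [25]. All three concern the boundedness of counters. We are not aware of earlier lookahead bounds for long-run averages.

Two neighboring mean-payoff problems are undecidable: games with partial observation [7, 14] and games with Boolean combinations of averages [21]. Colcombet and Daviaud [5] showed that distance automata can be compared approximately; see also [6]. Their analysis of long products of tropical matrices is the closest precedent for our main lemma. It treats one weight function, rests on factorization forests, and yields an exponential-space algorithm.

### 1.3. Our Contribution

We consider payoffs that are Lipschitz functions of lower and upper long-run averages and depend arbitrarily on the set of colors seen infinitely often. We call such a payoff *cautious* if it never rewards oscillation of the averages. Muller conditions, mean payoff, mean-payoff parity objectives [4] and their multi-dimensional versions are cautious.

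First, we show that for every cautious payoff a constant lookahead of $2^{O(n^3k^3)}\varepsilon^{-2nk}$ comes within $\varepsilon$ of every continuous strategy. The bound does not depend on the weights or on their number. For mean payoff, where $k=1$, a lower bound shows that the exponent of $1/\varepsilon$ has to be linear in $n$. The main tool is a stretching lemma: every word of a suitable length can be lengthened by an arbitrary factor in such a way that a given nondeterministic automaton gains almost no new transition frequencies.

Second, we answer the question of Klein and Zimmermann. Their bound $2^{n^2k+1}$ holds for every Muller condition over $k$ colors.

Third, we show that the value of a Muller mean-payoff delay game can be approximated in exponential time, even if the precision is given in binary. Hence Rabin, Streett, Emerson-Lei and Muller delay games are no harder than parity delay games. The exact threshold problem is undecidable.

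Fourth, we treat payoffs that are not cautious, which include general mean-payoff expressions [3]. The same constant lookahead comes within $\varepsilon$ of every sublinear lookahead. Linear lookahead can be strictly better, and it comes within $\varepsilon$ of every lookahead.

Table 1 collects the results.

| objective | sufficient lookahead | lower bound | complexity |
|---|---|---|---|
| parity [16] | $2^{n^2k+1}$ | $2^{\Omega(n)}$ | ExpTime-complete |
| Muller, Rabin, Streett, Emerson-Lei | $2^{n^2k+1}$ | $2^{\Omega(n)}$ [16] | ExpTime-complete |
| mean payoff | $2^{O(n^3)}\varepsilon^{-2n}$ | $(1/\varepsilon-2)^{\lfloor n/2\rfloor-2}$ | approximation ExpTime-complete, threshold undecidable |
| cautious payoffs | $2^{O(n^3k^3)}\varepsilon^{-2nk}$ | as for mean payoff | |
| all payoffs | linear in time | sublinear does not suffice | |

*Table 1. In the last three rows, a loss of $\varepsilon$ is allowed.*

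## 2. Preliminaries

We write $\|\cdot\|$ for the maximum norm, and $\|\cdot\|_1$ and $\|\cdot\|_2$ for the sum norm and the Euclidean norm. Limits of vectors and inequalities between vectors are taken coordinatewise.

### 2.1. Automata and Payoffs

Unless stated otherwise, an automaton $\mathcal A=(Q,\Sigma_I\times\Sigma_O,q_I,\delta)$ is finite, deterministic and complete. Each transition carries a *color* from a finite set $C$ and a *weight* in $[0,1]^m$. Throughout, $n=|Q|$ and $k=|C|$.

For an infinite run $\rho$, let $\mathrm{Inf}(\rho)$ be the set of colors that occur infinitely often, and let $\mathrm{avg}_t(\rho)$ be the average of the first $t$ weights. Put
$$\underline{\mathrm{mp}}(\rho)=\liminf_t \mathrm{avg}_t(\rho),\qquad \overline{\mathrm{mp}}(\rho)=\limsup_t \mathrm{avg}_t(\rho).$$
A *payoff* is a function
$$\Phi(\rho)=F\big(\mathrm{Inf}(\rho),\underline{\mathrm{mp}}(\rho),\overline{\mathrm{mp}}(\rho)\big),$$
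where $F(U,\cdot,\cdot)\colon[0,1]^{2m}\to\mathbb R$ is $1$-Lipschitz for the maximum norm, for every $U\subseteq C$. Other weight ranges and Lipschitz constants reduce to this case by scaling. The payoff is *cautious* if $F$ is nondecreasing in its second argument and nonincreasing in its third.

**Examples 2.1.** The following payoffs are cautious.

1. A *Muller condition* $\mathcal F\subseteq 2^C$ gives payoff $1$ if $\mathrm{Inf}(\rho)\in\mathcal F$, and $0$ otherwise. If each transition is colored by its source state, this covers the usual Muller, Rabin, Streett and Emerson-Lei automata with $k=n$.
2. The *mean payoff* is $\underline{\mathrm{mp}}(\rho)$, with $m=k=1$.
3. A *Muller mean payoff* is $\underline{\mathrm{mp}}(\rho)$ if $\mathrm{Inf}(\rho)\in\mathcal F$, and $-1$ otherwise. Here $m=1$.
4. Minima, maxima and convex combinations of cautious payoffs are cautious.

### 2.2. Games with Delay

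A *lookahead* is a nondecreasing function $\lambda\colon\mathbb N\to\mathbb N\setminus\{0\}$. A *strategy with lookahead $\lambda$* is a map $\tau\colon\Sigma_I^\omega\to\Sigma_O^\omega$ such that letter $t$ of $\tau(\alpha)$ depends only on $\alpha(0)\cdots\alpha(t+\lambda(t)-1)$. A delay function $f$ in the sense of [16] corresponds to $\lambda(t)=f(0)+\dots+f(t)-t$. A lookahead is *sublinear* if $\lambda(t)=o(t)$, and *linear* if $\lambda(t)=c(t+1)$ for a constant $c$.

A *run of $\tau$* is the run of $\mathcal A$ on $(\alpha,\tau(\alpha))$ for some input $\alpha$. The strategy *guarantees* $v$ if all its runs have payoff at least $v$. For a Muller condition, it is *winning* if it guarantees $1$. Let $\mathrm{val}_\lambda$ be the supremum of the payoffs that can be guaranteed with lookahead $\lambda$. We write $\mathrm{val}_D$ if $\lambda$ is the constant $D$, and put
$$\mathrm{val}_\infty=\sup_\lambda \mathrm{val}_\lambda .$$

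We use the following known facts.

**Theorem 2.2.**

1. *If Player $O$ wins a delay game with an $\omega$-regular winning condition with some lookahead, then she wins it with constant lookahead* [12, 16].
2. *For deterministic safety automata, deciding whether she wins with some lookahead is ExpTime-hard, and lookahead $2^{\Omega(n)}$ can be necessary* [16].

## 3. Lower Bounds on the Lookahead

We first show that $\mathrm{val}_D$ can converge very slowly for mean payoff. The construction uses nested repetitions, as do the lower bounds of [16] and Simon's examples of distance automata with sublinear growth [20]. Both proofs in this section reward Player $O$ for predicting the end of a block, a device also used in [25].

**Theorem 3.1.** *For every $r\ge1$ there is a mean-payoff automaton such that*

- *it has $2r+4$ states and weights in $\{0,1\}$,*
- *$\sup_D\mathrm{val}_D=\mathrm{val}_\infty=1$, but*
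- *$\mathrm{val}_D\le 1-\frac1{M+1}$ for all integers $M\ge2$ and $D\le M^r$.*

*In particular, for $\varepsilon\le1/4$, a constant lookahead that comes within $\varepsilon$ of $\mathrm{val}_\infty$ exceeds $(1/\varepsilon-2)^r$.*

*Proof.* The input letters are the digits $1,\dots,r$ and two separators $\#_0,\#_1$. The states are the initial state $o$, a sink, $\mathrm{guess}_0$, $\mathrm{guess}_1$, and $\mathrm{pay}_i,\mathrm{free}_i$ for $1\le i\le r$. The output letter names the next state. The following moves are allowed, and all others lead to the sink.

- On a digit $j$, each of $o$, $\mathrm{pay}_i$, $\mathrm{free}_i$ may move to $o$ or to $\mathrm{pay}_j$.
- On a digit $j$, the state $\mathrm{pay}_i$ may stay if $j<i$ and may move to $\mathrm{free}_i$ if $j=i$. The state $\mathrm{free}_i$ may stay if $j\le i$. The guess states may stay.
- On $\#_b$, every state other than the sink and $\mathrm{guess}_{1-b}$ may move to $o$, $\mathrm{guess}_0$ or $\mathrm{guess}_1$.

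Transitions from free states and guess states have weight $1$. All others have weight $0$, and we say that they have *cost* $1$.

We claim that for all $i\le r$ and $\eta>0$ there is a $B$ such that every word $u$ over $\{1,\dots,i\}$ has a run from $o$ to $o$ of cost at most $\eta|u|+B$. This is trivial for $i=0$. For $i>0$, let $B'$ be the constant for $i-1$ and $\eta/2$, and let $G=\lceil 2(B'+1)/\eta\rceil$. Write $u=u_0\,i\,u_1\,i\cdots i\,u_\ell$, where no $u_j$ contains $i$.

Process the factors by induction, staying in $o$ between them, until the next factor $u_j$ satisfies $0<j<\ell$ and $|u_j|<G$. If this happens, enter $\mathrm{pay}_i$ on the letter before $u_j$ and $\mathrm{free}_i$ on the letter after it, and stay there. On the last letter of $u$, move to $o$ in any case. Each inner factor processed by induction has length at least $G$, so together with the following letter it costs at most $\eta$ times its length. The total cost is therefore at most $\eta|u|+2(B'+1)+G$. This proves the claim.

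Now give Player $O$ lookahead $D+1$. At a separator, she checks whether another separator occurs among the next $D$ letters. If so, she guesses its bit and has no cost until then. Otherwise she moves to $o$, cuts the following digits into windows of length $D$, the last of which may be shorter, and applies the claim to each window. She treats the digits before the first separator in the same way. This guarantees $1-\eta-2(B+1)/D$. Hence $\sup_D\mathrm{val}_D=1$.

For the last item, fix a strategy with constant lookahead $D\le M^r$. Player $I$ puts separators at the multiples of $M^r$. At any other position $t$ he puts the digit $i$ such that $M^{i-1}$ is the highest power of $M$ dividing $t$. When Player $O$ answers a separator, she cannot see the next one. So Player $I$ can refute any guess, which gives payoff $0$.

If she never guesses, she gains weight only in free states. A stay in $\mathrm{free}_i$ lasts at most $M^i$ transitions, because any $M^i$ consecutive letters include a separator or a digit above $i$. It is immediately preceded by a stay in $\mathrm{pay}_i$ of at least $M^{i-1}$ transitions, because occurrences of $i$ are at least that far apart. Thus the average weight never exceeds $M/(M+1)$. ∎

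If the payoff is not cautious, constant lookahead need not approach $\mathrm{val}_\infty$ at all.

**Theorem 3.2.** *There are an automaton and a payoff with $m=1$ such that*

- *$\mathrm{val}_\lambda\ge5/6$ for some linear $\lambda$, but*
- *$\mathrm{val}_\lambda\le1/2$ for every sublinear $\lambda$.*

*Proof.* The input letters are $a,b,\#_0,\#_1$. At each separator, Player $O$ selects one of the modes $a,b,0,1$, which lasts until the next separator. The initial mode is $a$. In mode $a$ only the letter $a$ has weight $1$, and in mode $b$ only the letter $b$. In modes $0$ and $1$ all letters have weight $1$, but if the next separator carries the other bit, then all later weights are $0$.

The payoff is $\overline{\mathrm{mp}}$ if the input has infinitely many separators and no factor $ba$. Otherwise it is $1$. This case distinction can be made with two colors.

Let $\lambda(t)=100(t+1)$. At a separator at position $t\ge1$, Player $O$ inspects the next $100t$ letters. If they contain a separator, she predicts the bit of the first one. Otherwise we may assume that they form a word $a^ib^{100t-i}$. If $i\ge10t$ she selects mode $a$, and the average reaches $i/(2t+i)\ge5/6$. If $i<10t$ she selects mode $b$, and the average reaches $90/102\ge 5/6$. On an input with infinitely many separators and no factor $ba$, either these two cases occur infinitely often or almost all weights are $1$. So she guarantees $5/6$.

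Now let $\lambda$ be sublinear. Player $I$ starts with a separator. After a separator at position $t$ he plays $a^{\lambda(t)}b^{\lambda(t)}$ and another separator, whose bit refutes the prediction if one was made. A refuted prediction gives payoff $0$. Otherwise the average is at most $1/2$ at each separator, and it changes by $o(1)$ between consecutive separators. ∎

## 4. Upper Bounds on the Lookahead

In this section we prove the following two theorems.

**Theorem 4.1.** *For all $n$, $k$ and $\varepsilon\in(0,1]$ there is a $D\le 2^{O(n^3k^3)}\varepsilon^{-2nk}$ such that*
$$\mathrm{val}_D\ge\mathrm{val}_\infty-\varepsilon$$
*for every automaton with $n$ states and $k$ colors and every cautious payoff.*

**Theorem 4.2.** *For an automaton with $n$ states and a Muller condition over $k$ colors, the following are equivalent:*

1. *Player $O$ wins with some lookahead.*
2. *Player $O$ wins with constant lookahead $2^{n^2k+1}$.*

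As in [12, 16], we cut the input into blocks and replace each block by a longer one, on which a strategy with large lookahead can be consulted. This raises two difficulties. Pumping a single loop distorts the average weight, so almost all of a block has to be pumped at the same rate. And recording the set of colors of a block costs an extra exponential, so we record only one color per block.

### 4.1. Stretching Words

Let $\mathcal B$ be a nondeterministic automaton over $\Sigma_I$ with a set $S$ of $s$ states. It has no initial or accepting states and may have parallel transitions. Every state has a transition for every letter. We write $A\cdot x$ for the set of states reachable from $A\subseteq S$ by reading $x$.

For a finite run $\rho$, let $\#\rho$ be the vector that counts how often each transition is used. Let $H(x,p,q)$ be the convex hull of the vectors $\#\rho$ of the runs on $x$ from $p$ to $q$. Then
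$$H(x,p,q)+H(y,q,q')\subseteq H(xy,p,q').\tag{1}$$

A word $x$ is *$\eta$-stretchable* if for every integer $N\ge1$ there is a word $x'$ with $|x'|\le N|x|$ and the following property. For every run $\rho'$ on $x'$, say from $p$ to $q$, some $v\in H(x,p,q)$ satisfies
$$\|\#\rho'/N-v\|_1\le\eta|x|.\tag{2}$$
We call $x'$ an *$N$-stretch* of $x$. The definition implies $A\cdot x'\subseteq A\cdot x$ for all $A$. It also implies $|x'|\ge(1-\eta)N|x|$, since $x'$ has a run and $\|v\|_1=|x|$.

For $0<\eta\le1/2$, let $P$ and $R$ be the least powers of two with $P\ge4s^2/\eta$ and $R\ge 8s2^{s^2}/\eta$. Put
$$d(s,\eta)=(PR)^s\le\big(128\,s^3\,2^{s^2}/\eta^2\big)^s .$$

**Lemma 4.3.** *Every word of length $d(s,\eta)$ is $\eta$-stretchable.*

The induction uses a measure with only $s$ values, which keeps the exponent of $1/\eta$ linear. Kirsten [15] bounds the nesting of iterations in distance automata in a similar spirit.

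*Proof.* The *height* of a word $x$ is the largest $r$ for which there is a chain $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_r\subseteq S$ whose images $A_i\cdot x$ are pairwise distinct. It lies between $1$ and $s$. We prove the following by induction on $j$; the case $j=s$ is the lemma.

> Every word of length $(PR)^j$ and height greater than $s-j$ is $(j\eta/s)$-stretchable.

There is no such word for $j=0$. Let $j>0$, let $x$ be such a word, and let $r$ be its height.

*Ranks.* Fix a chain that witnesses the height. We may take $A_r=S$. For $0\le t\le|x|$, let $A_i(t)$ be the image of $A_i$ under the prefix of $x$ of length $t$. For each $t$ these sets form a strictly increasing chain, so every factor of $x$ has height at least $r$. The *rank* at $t$ of a state $p\in A_r(t)$ is the least $i$ with $p\in A_i(t)$. Ranks never increase along a run.

Call a factor *heavy* if its height is $r$, and *light* otherwise. Let $z$ be a heavy factor between positions $t$ and $t'$. It has the following property.

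> $(*)$ If $p$ has rank $i$ at $t$ and some run on $z$ leads from $p$ to a state of rank $i$ at $t'$, then runs on $z$ lead from $p$ to all states of rank $i$ at $t'$.

To see this, let $B=A_{i-1}(t)\cup\{p\}$. Then $A_{i-1}(t')\subsetneq B\cdot z\subseteq A_i(t')$. If the second inclusion were strict, inserting $B$ into the chain would give $z$ height greater than $r$. So $B\cdot z=A_i(t')$. The states of rank $i$ at $t'$ are not reachable from $A_{i-1}(t)$, hence they are reachable from $p$.

*Construction of the stretch.* Cut $x$ into $P$ *parts* of equal length, and each part into $R$ *cells* of length $(PR)^{j-1}$. The induction hypothesis applies to every light cell.

We group the cells of each part into *pieces*, from left to right. If the next cell is light, it is a piece by itself. Suppose that it is a heavy cell $z$. Let $z'$ be the last heavy cell of the part such that the prefixes of the part ending with $z$ and with $z'$ induce the same reachability relation on $S$. Possibly $z'$ is $z$ itself. Let $g$ be the factor from the end of $z$ to the end of $z'$. Then $zg$ is the next piece, which we call a *loop piece*.

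Different loop pieces of a part have different relations, so a part contains at most $2^{s^2}$ of them. The chains $(A_i(t))_i$ at the two ends of $g$ coincide, since they are images of one chain under the same relation.

Given $N$, obtain $x'$ by replacing each loop piece $zg$ with $zg^N$, and each other piece with an $N$-stretch from the induction hypothesis. Then $|x'|\le N|x|$.

If a part $V$ is replaced by $V'$, then $A\cdot V'\subseteq A\cdot V$ for all $A$. This follows piece by piece. For a loop piece that follows a prefix $U$ of the part, one uses $A\cdot Uzg^N=A\cdot Uz=A\cdot Uzg$.

*Simulating a run.* Let $\rho'$ be a run on $x'$. The boundaries of the pieces correspond to positions of $x$. So do all positions within the factors $z$ and within the copies of $g$. The states of $\rho'$ at these positions have ranks. They are well defined between two copies of $g$ because the chains coincide, and they never increase.

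Hence the rank drops in fewer than $s$ parts. For such a part $V$, take any run on $V$ with the same first and last state as $\rho'$ has on $V'$. Its contribution to the error in (2) is at most $2|V|$.

In every other part the rank is constant, and we treat each piece separately. For a light piece we use the induction hypothesis. For a loop piece with $g$ empty we keep the run on $z$. For a loop piece with $g$ nonempty and each $\ell\in\{1,\dots,N\}$, define a run on $zg$ as follows.

1. On $z$, go from the state of $\rho'$ before $z$ to its state at the start of the $\ell$-th copy of $g$.
2. Follow $\rho'$ on that copy until its last cell $z'$ begins.
3. On $z'$, go to the state of $\rho'$ after $g^N$.

Steps 1 and 3 are possible by $(*)$, because $\rho'$ itself crosses $z$, and $z'$ in the $\ell$-th copy, without losing rank. Take the mean of the count vectors of these $N$ runs. It agrees with the piece's share of $\#\rho'/N$ except for the contributions of $z$ and $z'$. So each loop piece contributes an error of at most four cell lengths.

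By (1), the vectors chosen add up to a point of $H(x,p,q)$, where $p$ and $q$ are the first and last state of $\rho'$. The total error is at most
$$\Big(\frac{2s}{P}+\frac{4\cdot2^{s^2}}{R}+\frac{(j-1)\eta}{s}\Big)|x|\le\frac{j\eta}{s}|x|.\qquad∎$$

### 4.2. A Game on Blocks

Let $\pi$ be a linear order on $C$. The *$\pi$-top color* of a nonempty finite run of $\mathcal A$ is its greatest color with respect to $\pi$. We track it as in [16]. The nondeterministic automaton $\mathcal B_\pi$ has state set $Q\times C$. For each transition of $\mathcal A$ from $p$ to $q$ with input letter $a$ and color $c'$, and each $c\in C$, it has an $a$-transition from $(p,c)$ to $(q,\max_\pi(c,c'))$. Its runs from $(p,\min_\pi C)$ to $(q,c)$ on a nonempty word correspond to the runs of $\mathcal A$ from $p$ to $q$ with that input and $\pi$-top color $c$.

Fix a block length $d$. For $x\in\Sigma_I^d$, let $W_\pi(x,p,q,c)$ be the convex hull of the average weights of the runs of $\mathcal A$ from $p$ to $q$ with input $x$ and $\pi$-top color $c$.

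The *block game* starts with $p_0=q_I$ and a fixed order $\pi_0=\pi_1$, and Player $I$ picks $x_0\in\Sigma_I^d$. Round $i\ge0$ starts in the *configuration* $(p_i,x_i,\pi_i,\pi_{i+1})$ and has three steps.

- Player $I$ picks $x_{i+1}\in\Sigma_I^d$.
- Player $O$ picks a state $p_{i+1}$, a color $c_i$ and a vector $w_i\in W_{\pi_i}(x_i,p_i,p_{i+1},c_i)$. We say that she *reports* $c_i$.
- The order $\pi_{i+2}$ is obtained from $\pi_{i+1}$ by making $c_i$ the least color.

The orders are a variant of the latest appearance record [11]. The record is updated once per block, with a single color, and one round late. Because of the late update, the order for a block is known before the preceding block is answered. The next lemma shows that the reports still determine the Muller condition.

**Lemma 4.4.** *Consider a play of the block game and a run $\rho=\rho_0\rho_1\cdots$ in which each $\rho_i$ has $\pi_i$-top color $c_i$. Then $\mathrm{Inf}(\rho)$ is the set of colors reported infinitely often.*

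*Proof.* A color reported infinitely often belongs to $\mathrm{Inf}(\rho)$. Let $Z$ be the set of the other colors. After the last report of a color in $Z$, every color outside $Z$ is moved to the bottom of the order again. So for all large $i$, the colors in $Z$ are $\pi_i$-greater than all others, and $c_i\notin Z$. For these $i$, no color of $Z$ occurs in $\rho_i$. ∎

The next two lemmas translate strategies between the block game and the delay game. The first uses Blackwell's balancing argument [1].

**Lemma 4.5.** *Let $\sigma$ be a strategy for Player $O$ in the block game. There is a strategy with constant lookahead $2d$ such that for each of its runs $\rho$, some play consistent with $\sigma$ satisfies the following:*

- *$\mathrm{Inf}(\rho)$ is the set of colors reported infinitely often, and*
- *$\mathrm{avg}_{di}(\rho)-(w_0+\dots+w_{i-1})/i$ tends to $0$.*

*Proof.* Cut the input into blocks $x_0,x_1,\dots$ of length $d$. When Player $O$ has to begin her answer to $x_i$, she knows $x_{i+1}$, and hence the move $(p_{i+1},c_i,w_i)$ of $\sigma$. Let $a_j$ be the average weight she obtained on an earlier block $x_j$, and let $e_i=\sum_{j<i}(a_j-w_j)$.

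Since $w_i\in W_{\pi_i}(x_i,p_i,p_{i+1},c_i)$, there is a run from $p_i$ to $p_{i+1}$ with input $x_i$ and $\pi_i$-top color $c_i$ whose average weight $a_i$ satisfies $\langle e_i,a_i-w_i\rangle\le0$. She plays this run. Then $\|e_{i+1}\|_2^2\le\|e_i\|_2^2+m$, so $e_i/i\to0$. The first item is Lemma 4.4. ∎

**Lemma 4.6.** *Let $d=d(nk,\eta)$, let $\tau$ be a strategy with lookahead $\lambda$, and let $N_0,N_1,\dots$ be positive integers. Put $\Omega_i=N_0+\dots+N_{i-1}$ and assume that*
$$dN_i/2\ge\lambda(d\,\Omega_i)\quad\text{for all } i\ge1.\tag{3}$$
*Then Player $O$ has a strategy in the block game such that for each of its plays there are a run $\rho'$ of $\tau$ and times $0=t_0<t_1<\cdots$ with the following properties:*

- *$\mathrm{Inf}(\rho')$ is the set of colors reported infinitely often,*
- *$(1-\eta)dN_i\le t_{i+1}-t_i\le dN_i$ for all $i$, and*
- *$\big\|\mathrm{avg}_{t_i}(\rho')-\frac1{\Omega_i}\sum_{j<i}N_jw_j\big\|\le2\eta$ for all $i\ge1$.*

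*Proof.* When Player $I$ picks $x_i$, the order $\pi_i$ is already known. Player $O$ forms an $N_i$-stretch $x_i'$ of $x_i$ with respect to $\mathcal B_{\pi_i}$, which exists by Lemma 4.3. She feeds $x_0'x_1'\cdots$ to $\tau$. Let $t_i=|x_0'\cdots x_{i-1}'|$. Then the second item holds.

In round $i$ she knows $x_{i+1}'$, whose length is at least $\lambda(t_{i+1})$ by (3). So the answer of $\tau$ to $x_0'\cdots x_i'$ is determined. Let $\rho_i'$ be the resulting run on $x_i'$. By induction it starts in $p_i$. Let $p_{i+1}$ be its last state and $c_i$ its $\pi_i$-top color.

The total weight of a run is a linear function of its count vector, with coefficients in $[0,1]^m$. Hence (2) provides a $w_i\in W_{\pi_i}(x_i,p_i,p_{i+1},c_i)$ such that the total weight of $\rho_i'$ is within $\eta dN_i$ of $dN_iw_i$. She plays $(p_{i+1},c_i,w_i)$.

The run $\rho'=\rho_0'\rho_1'\cdots$ satisfies the first item by Lemma 4.4. Its total weight up to time $t_i$, divided by $d\,\Omega_i$, is within $\eta$ of $\frac1{\Omega_i}\sum_{j<i}N_jw_j$. Dividing by $t_i$ instead changes the quotient by at most $1-t_i/(d\,\Omega_i)\le\eta$. ∎

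### 4.3. Proofs of the Upper Bounds

*Proof of Theorem 4.1.* Let $\eta=\varepsilon/2$, $d=d(nk,\eta)$ and $D=2d$. Let $\tau$ be a strategy with some lookahead that guarantees $v$. Choose the $N_i$ so large that (3) holds and $N_i\ge i\,\Omega_i$, and apply Lemma 4.6. The term $w_i$ then dominates the weighted mean at time $t_{i+1}$, so
$$\underline{\mathrm{mp}}(\rho')\le\liminf_i w_i+2\eta,\qquad \overline{\mathrm{mp}}(\rho')\ge\limsup_i w_i-2\eta.\tag{4}$$

Now apply Lemma 4.5 to obtain a strategy with lookahead $D$. For each of its runs $\rho$, the corresponding play and the corresponding run $\rho'$ of $\tau$ satisfy
$$\mathrm{Inf}(\rho)=\mathrm{Inf}(\rho'),\qquad \underline{\mathrm{mp}}(\rho)\ge\liminf_i w_i,\qquad \overline{\mathrm{mp}}(\rho)\le\limsup_i w_i .$$
Since the payoff is cautious and $1$-Lipschitz, $\Phi(\rho)\ge\Phi(\rho')-2\eta\ge v-\varepsilon$. ∎

*Proof of Theorem 4.2.* Only the implication from 1 to 2 needs a proof. Let $\tau$ be winning. Set all weights to $0$ and let $d=2^{n^2k}$.

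Fix $\pi$ and $x\in\Sigma_I^d$. Associate with a word $u$ the set of triples $(p,q,c)$ such that $u$ leads from $(p,\min_\pi C)$ to $(q,c)$ in $\mathcal B_\pi$. Two of the $d+1$ prefixes of $x$ have the same set. So $x=ugu'$ with $g$ nonempty, and all words $ug^Nu'$ have the same set as $x$.

Repeat the construction of Lemma 4.6 with these words as the $x_i'$, choosing each one long enough for $\tau$ to answer all previous ones. The moves $(p_{i+1},c_i,0)$ are legal. By Lemma 4.4, the set of colors reported infinitely often is $\mathrm{Inf}(\rho')$ for a run $\rho'$ of $\tau$, so it is accepting. Lemma 4.5 yields a winning strategy with lookahead $2d$. ∎

For Muller, Rabin, Streett and Emerson-Lei automata with acceptance on states, the bound is $2^{n^3+1}$, whatever the size of the acceptance condition.

## 5. Computational Complexity of Delay Games

In this section weights are rational. We begin by showing that the value cannot be determined exactly.

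**Theorem 5.1.** *The following problem is undecidable: given a mean-payoff automaton, is $\mathrm{val}_\infty\ge1/2$?*

*Proof.* Given a nondeterministic finite automaton $\mathcal M$ with weights in $\{-1,1\}$, it is undecidable whether every nonempty word has an accepting run of nonnegative total weight ([19], [6, Theorem 1]). We reduce from this problem, using weights in $[-1,1]$ and threshold $0$.

The input consists of words separated by a new letter $\#$. At each $\#$, Player $O$ selects one of three modes for the next word.

- She *simulates* $\mathcal M$. She names an initial state and then one transition per letter, and receives the weights of these transitions. The next $\#$ must be read in an accepting state.
- She declares the word *empty*. The next letter must be $\#$.
- She *skips* the word. Its letters have weight $0$ and the closing $\#$ has weight $-1$.

In the first two modes the closing $\#$ has weight $0$. Any violation leads to a sink, and transitions into or within the sink have weight $-1$. The first word is skipped.

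Suppose that every nonempty word has a suitable run. With lookahead $D+1$, Player $O$ needs to skip only words of length at least $D$, so she guarantees $-1/D$. Hence $\mathrm{val}_\infty\ge0$. If a nonempty word $u$ has no such run, then on the input $(u\#)^\omega$ each period has weight at most $-1$. Hence $\mathrm{val}_\infty<0$. ∎

Approximation, however, is no harder than solving safety delay games.

**Theorem 5.2.** *Let an automaton with a Muller mean payoff be given, with $\mathcal F$ described by a Boolean circuit, together with a rational $\varepsilon\in(0,1]$. A rational $\theta$ with*
$$\theta\le\mathrm{val}_\infty\le\theta+\varepsilon$$
*can be computed in time $(2nk/\varepsilon)^{O(n^2k^3)}$ times a polynomial in the input size. The problem is ExpTime-hard already for mean payoff and $\varepsilon=1/2$.*

*Proof.* For hardness, take a safety automaton and turn its rejecting states into a sink. Give weight $0$ to the transitions of the sink and weight $1$ to all others. Then $\mathrm{val}_\infty$ is $1$ if Player $O$ wins with some lookahead, and $0$ otherwise. Now apply Theorem 2.2.

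For the algorithm, let $\eta=\varepsilon/3$ and $d=d(nk,\eta)$. Then $d=2^\ell$ with $\ell=O(n^3k^3+nk\log(1/\eta))$. There are doubly-exponentially many blocks, so we replace them by rounded matrices. All rounding is downward to a multiple of $1/g$, where $g=\lceil(\ell+1)/\eta\rceil$.

For an order $\pi$ and a word $x$ of length $2^j$, define a matrix $\mu_\pi(x)$ indexed by the states of $\mathcal B_\pi$. For a letter, an entry is the rounded maximal weight of a corresponding transition, or $-\infty$ if there is none. For $|x|=|y|$, let $\mu_\pi(xy)_{e,e''}$ be the rounded value of
$$\max_{e'}\ \tfrac12\big(\mu_\pi(x)_{e,e'}+\mu_\pi(y)_{e',e''}\big).$$
By induction, an entry is finite exactly if a corresponding run exists. In that case it is at most the maximal average weight of such a run, and falls short of it by at most $(j+1)/g$. For $j=\ell$ the error is at most $\eta$.

There are at most $(g+2)^{n^2k^2}$ matrices. Those that occur for length $2^{j+1}$ are obtained by combining all pairs that occur for length $2^j$. Thus the sets $\{\mu_\pi(x): x\in\Sigma_I^d\}$ can be computed within the time bound.

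In the block game, let $r_i$ be the entry of $\mu_{\pi_i}(x_i)$ from $(p_i,\min_{\pi_i}C)$ to $(p_{i+1},c_i)$. For a multiple $\theta$ of $1/g$ in $[0,1]$, consider the following objective for Player $O$:

> The set of colors reported infinitely often belongs to $\mathcal F$, and $r_i\ge\theta$ for almost all $i$.

Here the choice of $w_i$ is irrelevant, and a block matters only through its matrix. So we may let Player $I$ pick matrices. This gives a game on a graph with $(2nk/\varepsilon)^{O(n^2k^2)}$ vertices. Its objective is a Muller condition over $2k$ labels, each consisting of $c_i$ and the truth value of $r_i\ge\theta$. The latest appearance record turns it into a parity game that is larger by a factor $(2k)^{O(k)}$ and has $O(k)$ priorities. Such a game can be solved within the stated time [10].

Return the largest $\theta$ for which Player $O$ wins, or $-1$ if there is none.

If she wins for $\theta$, she can always pick $w_i\ge r_i$, and Lemma 4.5 gives $\mathrm{val}_{2d}\ge\theta$. Conversely, suppose that some strategy guarantees $v>-1$. Then all its runs satisfy $\mathcal F$ and have mean payoff at least $v$. The block strategy from the proof of Theorem 4.1 therefore satisfies $\mathcal F$ and, by (4), ensures $\liminf_i w_i\ge v-2\eta$. Hence $\liminf_i r_i\ge v-3\eta$. Since the $r_i$ are multiples of $1/g$ in $[0,1]$, the returned value is at least $v-\varepsilon$. ∎

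Setting all weights to $0$ gives the answer to the question from [16].

**Corollary 5.3.** *The following problem is ExpTime-complete: given a deterministic Rabin, Streett, Emerson-Lei or colored Muller automaton, does Player $O$ win with some lookahead?*

Hardness holds because each of these formats expresses safety conditions in polynomial size. The upper bound also covers Muller automata given by a table of sets of states.

## 6. Payoffs that are not Cautious

Theorem 3.2 separates sublinear from linear lookahead. We now show that no other growth rates can be separated in this way.

### 6.1. Sublinear Lookahead

**Theorem 6.1.** *Let $D=2d(nk,\varepsilon/2)$ be the lookahead from Theorem 4.1. For every payoff and every sublinear $\lambda$,*
$$\mathrm{val}_D\ge\mathrm{val}_\lambda-\varepsilon .$$

Lemma 4.6 controls the means in which round $i$ counts $N_i$ times. We need to control ordinary means. For this, Player $O$ learns to follow a given strategy at a slower pace.

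For a finite sequence $h$ of consecutive rounds of the block game, let $\mathrm{sum}(h)\in\mathbb R^{m+1}$ be the sum of the vectors $(w_i,1)$ over its rounds. Two such sequences are *similar* if they have the same first configuration, the same last configuration and the same set of reported colors.

**Lemma 6.2.** *Fix a block game and $0<\xi\le1/3$. There is a $T_0$ with the following property. Let $T\ge T_0$, and let $\sigma$ be a strategy for Player $O$ from some configuration. Then she can play $T$ rounds from this configuration in such a way that the resulting sequence $h$ is similar to a sequence $h'$ that is consistent with $\sigma$ and satisfies*
$$\|\mathrm{sum}(h)/T-\mathrm{sum}(h')/T_0\|\le\xi .$$

The proof adapts extremal aiming from differential games [18]; see [22] for the connection with repeated games. The second summand of the function $\varphi$ below keeps the direction of aim stable while the configuration changes.

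*Proof.* A *position* is a configuration together with the set of colors reported so far. There are finitely many positions. Constants in $O(\cdot)$ depend only on their number and on $m$. Let $\theta>0$ be sufficiently small and put $T_0=\lceil\theta^{-4}\rceil$.

For a position $e$, let $Y(e)$ be the set of points $\mathrm{sum}(h')/T_0$, where $h'$ is consistent with $\sigma$ and leads to $e$. Player $I$ has finitely many moves in each round, and the last coordinate measures length. So every bounded set contains only finitely many points of $Y(e)$.

Player $O$ plays in epochs. At the start of an epoch, let $e_0$ be the current position and $z=\mathrm{sum}(h)/T$ the current point. She holds a point $y_0\in Y(e_0)$, and we put $a=z-y_0$. Initially $z=y_0=0$. We show by induction that $\|a\|_2^2=O(\theta)$, so we may assume $\|a\|_2\le1$. Define
$$\varphi(y)=\|y-z\|_2^2+\|y-y_0\|_2^2 .$$
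For each $e$ with $Y(e)\neq\emptyset$, fix a point $y(e)$ that minimizes $\varphi$ on $Y(e)$, and a sequence of rounds that witnesses it. Put $G(e)=\varphi(y(e))$. During the epoch, Player $O$ answers in position $e$ as $\sigma$ does after this sequence.

If a round with vector $u=(w,1)$ leads from $e$ to $e'$, then $y(e)+u/T_0\in Y(e')$. Therefore
$$G(e')\le G(e)+\frac{2}{T_0}\big\langle 2(y(e)-y_0)-a,\ u\big\rangle+O(T_0^{-2}).\tag{5}$$
We have $G(e_0)\le\|a\|_2^2\le 1$, and the increase in (5) is $O(1/T_0)$ as long as $G(e)\le2$. After erasing loops, each position of the epoch is reached from $e_0$ by a bounded number of rounds. Hence all positions $e$ of the epoch satisfy
$$G(e)\le\|a\|_2^2+O(\theta^4).\tag{6}$$

The epoch ends with a *jump* as soon as the current position $e$ satisfies $\|y(e)-y_0\|_2>\theta$. Otherwise it ends after $\lceil\theta^3T\rceil$ rounds, or when all $T$ rounds have been played. Let $e$ and $z'$ be the position and the point at its end. Then $\|z'-z\|_2=O(\theta^3)$. Player $O$ replaces $y_0$ by $y(e)$.

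After a jump, (6) gives
$$\|z'-y(e)\|_2^2\le G(e)-\theta^2+O(\theta^3)\le\|a\|_2^2-\theta^2/2 .$$
In particular, there cannot be infinitely many consecutive epochs of length zero.

If there is no jump, sum (5) over the rounds of the epoch and multiply by $T_0/T$. This gives
$$2\langle a,z'-z\rangle\le\frac{T_0}{T}\big(G(e_0)-G(e)\big)+O(\theta^4).$$
Using $\|y(e)-y_0\|_2\le\theta$, then $T_0\le T$ and (6), we obtain
$$\begin{aligned}\|z'-y(e)\|_2^2&\le G(e)+2\langle a,z'-z\rangle+O(\theta^4)\\&\le\Big(1-\frac{T_0}T\Big)G(e)+\frac{T_0}{T}G(e_0)+O(\theta^4)\le\|a\|_2^2+O(\theta^4).\end{aligned}$$

At most $\theta^{-3}+1$ epochs end without a jump. So $\|a\|_2^2=O(\theta)$ throughout, which is at most $\xi^2$ for small $\theta$. The witness of the final point $y_0$ is the required $h'$. ∎

*Proof of Theorem 6.1.* Let $\eta=\varepsilon/2$ and $d=d(nk,\eta)$. Let $\tau$ guarantee $v$ with sublinear lookahead $\lambda$. Fix $0<\xi\le1/3$ and take $T_0$ from Lemma 6.2. Choose $\gamma>0$ with $(1+\gamma)^{2T_0}\le1+\xi/2$, and put $N_i=\lceil N(1+\gamma)^i\rceil$ for some $N\ge2/\xi$. Then
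$$N_{i+2T_0}\le(1+\xi)N_i\ \text{ for all } i,\qquad \Omega_{i+2T_0}\le(1+\xi)\Omega_i\ \text{ for all large } i.\tag{7}$$
Moreover $\Omega_i\le2N_i/\gamma$. Since $\lambda$ is sublinear, (3) holds if $N$ is large enough. Let $\sigma$ be the strategy from Lemma 4.6.

Player $O$ now plays the block game in stages. Alongside the actual play she builds a *model play* consistent with $\sigma$. Both start with the same block $x_0$, and they are in the same configuration after every stage. If the model play has $i$ rounds so far, she applies Lemma 6.2 with $T=T_0N_i$ to the continuation of $\sigma$, and appends the resulting $h'$ to the model play.

The last coordinate shows that $h'$ has between $1$ and $2T_0$ rounds. So the model play is infinite. By similarity, both plays report the same colors infinitely often. Let $\rho$ be the run obtained from the actual play by Lemma 4.5, and let $\rho'$ be the run of $\tau$ that belongs to the model play. Then $\mathrm{Inf}(\rho)=\mathrm{Inf}(\rho')$.

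Write $w_j'$ for the vectors of the model play. By Lemma 6.2 and (7), $\mathrm{sum}(h)$ is within $3\xi T$ of $\sum_j N_j(w_j',1)$, where $j$ ranges over the rounds of $h'$. Suppose that a stage ends after $t$ actual rounds and $i$ model rounds in total. Summing over the stages, we find that $|\Omega_i-t|\le3\xi t$, and that the mean of the first $t$ actual vectors is within $6\xi$ of $\frac1{\Omega_i}\sum_{j<i}N_jw_j'$. Hence
$$\|\mathrm{avg}_{dt}(\rho)-\mathrm{avg}_{t_i}(\rho')\|\le2\eta+6\xi+o(1).$$

For large $i$, (7) shows that the next stage has $T_0N_i\le\xi\Omega_i\le2\xi t$ actual rounds, and that it extends $\rho'$ by at most $\xi d\,\Omega_i\le2\xi t_i$ transitions. So the averages of each run move by at most $2\xi$ during this stage.

It follows that the lower averages of $\rho$ and $\rho'$ differ by at most $2\eta+10\xi$, and so do the upper averages. Thus $\mathrm{val}_{2d}\ge v-\varepsilon-10\xi$. Since $d$ does not depend on $\xi$, we may let $\xi$ tend to $0$. ∎

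### 6.2. Linear Lookahead

**Theorem 6.3.** *For every automaton, every payoff and every $\varepsilon>0$ there is a linear lookahead $\lambda$ with $\mathrm{val}_\lambda\ge\mathrm{val}_\infty-\varepsilon$.*

We cut the input into segments of geometrically growing length. The current average then depends, up to a small error, on a bounded number of segments. This makes the game $\omega$-regular at the level of segments, and a constant number of segments amounts to linear lookahead.

*Proof.* Assume $\varepsilon\le1$ and let $\eta=\varepsilon/12$. Apply Lemma 4.3 to the nondeterministic automaton on $Q\times2^C$ that tracks the state of $\mathcal A$ and the set of colors seen. Let $d=d(n2^k,\eta)$.

Let $x=x_1\cdots x_r$ with $r\ge1$ and all $x_j\in\Sigma_I^d$. A tuple $(p,q,U,w)$ is *feasible* for $x$ if there are states $p=p_0,\dots,p_r=q$, color sets $U_1,\dots,U_r$ with union $U$, and vectors $v_1,\dots,v_r$ such that

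- each $v_j$ is a convex combination of average weights of runs from $p_{j-1}$ to $p_j$ with input $x_j$ and color set $U_j$, and
- $w$ is the mean of the $v_j$, rounded down to multiples of $\eta$.

The *type* of $x$ is its set of feasible tuples. There are finitely many types. Fix a witness word for each, and let $L$ be a common multiple of the numbers of blocks of these witnesses.

*An $\omega$-regular game.* Let $\tau$ guarantee $v$ with some lookahead. In the auxiliary delay game, Player $I$ plays types and Player $O$ plays tuples $(p_i,q_i,U_i,w_i)$. Choose $J$ with $(1+\eta)^{-J}\le\eta$, and for $i\ge J$ put
$$\tilde w_i=\sum_{j=0}^{J-1}\eta(1+\eta)^{-j-1}w_{i-j}.$$
Player $O$ wins if each tuple belongs to the corresponding type, $p_0=q_I$, $p_{i+1}=q_i$ for all $i$, and
$$F\big(U_\infty,\ \liminf_i\tilde w_i,\ \limsup_i\tilde w_i\big)\ge v-6\eta .$$
Here $U_\infty$ is the set of colors that belong to infinitely many $U_i$. This condition is $\omega$-regular, because $\tilde w_i$ depends only on the last $J$ letters.

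Let $r_i=\lceil(1+\eta)^i\rceil$ and $\hat w_i=\sum_{j\le i}r_jw_j/\sum_{j\le i}r_j$. For fixed $j$, the coefficient of $w_{i-j}$ in $\hat w_i$ tends to $\eta(1+\eta)^{-j-1}$. Hence $\|\hat w_i-\tilde w_i\|\le\eta+o(1)$. Also, $r_{i+1}/(r_0+\dots+r_i)$ tends to $\eta$.

*Player $O$ wins the auxiliary game.* If the $i$-th type has a witness with $r$ blocks, she replaces each of these blocks by an $(Lr_i/r)$-stretch. The resulting segment has length between $(1-\eta)dLr_i$ and $dLr_i$. She feeds the segments to $\tau$. Its answer to segment $i$ is determined by a number of types that depends only on $i$. She applies (2) to the run on each stretched block, which yields vectors $v_j$, and she plays the corresponding feasible tuple.

Let $\rho'$ be the resulting run of $\tau$. Then $\mathrm{Inf}(\rho')=U_\infty$. As in Lemma 4.6, and allowing for rounding, its average at the end of segment $i$ is within $3\eta$ of $\hat w_i$. During the next segment the average moves by at most $2\eta+o(1)$. So $\underline{\mathrm{mp}}(\rho')$ and $\overline{\mathrm{mp}}(\rho')$ are within $6\eta$ of $\liminf_i\tilde w_i$ and $\limsup_i\tilde w_i$, and she wins. By Theorem 2.2, she also wins with some constant lookahead $D$.

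*Back to the original game.* Player $O$ cuts the input into segments of $r_0,r_1,\dots$ blocks and feeds their types to her winning strategy with lookahead $D$. Each answer is feasible for the actual segment. So it provides end states, a color set and a vector for each block of the segment. She realizes these by the balancing rule of Lemma 4.5.

The resulting run $\rho$ has $\mathrm{Inf}(\rho)=U_\infty$. Its average at the end of segment $i$ is within $\eta+o(1)$ of $\hat w_i$, and moves by at most $\eta+o(1)$ during the next segment. Hence $\Phi(\rho)\ge v-9\eta$. Choosing $v\ge\mathrm{val}_\infty-3\eta$ gives the required payoff.

To answer at a position $t$ in segment $i$, she needs the first $d(r_0+\dots+r_{i+D-1})$ input letters. This number is $O((1+\eta)^i)$, while $t+1\ge(1+\eta)^{i-1}$. So a linear lookahead suffices. ∎

## 7. Conclusion

For objectives built from Muller conditions and long-run averages, we have shown
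$$\sup_{D}\mathrm{val}_D=\sup_{\lambda\text{ sublinear}}\mathrm{val}_\lambda\ \le\ \sup_{\lambda\text{ linear}}\mathrm{val}_\lambda=\mathrm{val}_\infty .$$
The inequality can be strict, and it is an equality for all cautious payoffs. The left-hand side is approached with a lookahead that is singly exponential in the size of the automaton and polynomial in $1/\varepsilon$. For Muller conditions nothing is lost, and the bounds known for parity automata hold unchanged.

Some quantitative questions remain. For mean payoff, the optimal exponent of $1/\varepsilon$ lies between $\lfloor n/2\rfloor-2$ and $2n$, and we have not tried to optimize the factor that is independent of $\varepsilon$. We do not know whether the exponent has to grow with the number of colors, or how steep the linear lookahead of Theorem 6.3 has to be. Our lookahead bounds hold for any number of weight dimensions, but the exponential-time algorithm handles only one. The complexity of approximation when the dimension is part of the input is open.
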